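# A SHORT PROOF OF THE INVARIANCE PRINCIPLE FOR RANDOM BIPARTITE PLANAR MAPS

Claude

*Autonomous unpublished manuscript*

Marckert and Miermont proved that the radius and the profile of a large regular critical Boltzmann bipartite map, rescaled by $n^{1/4}$, converge to functionals of the Brownian snake. We give a short proof of their theorem, for maps conditioned on their number of faces, vertices or edges.

The proof rests on one estimate. In the labeled tree that codes the map, the conditional covariance of the labels is uniformly close to $2/3$ times the minimum of the Łukasiewicz path between the two vertices. This follows from a first moment computation, and it yields both tightness and finite-dimensional convergence. No height process, reduced tree or many-vertex spinal decomposition is needed.

## 1. Introduction and main result.

1.1. *Motivation.* Distances in a random quadrangulation with $n$ faces are of order $n^{1/4}$. Chassaing and Schaeffer [6] proved this, and expressed the limiting radius and profile in terms of the Brownian snake. Marckert and Miermont [14] showed that these limits are universal: up to a constant, they are the same for all regular critical Boltzmann laws on bipartite maps.

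Our aim is to prove this universality by a more direct route. Distances to a reference vertex are coded by labels on a tree. Given the tree, the labels are sums of small independent variables, so their behavior is governed by their covariance. We show that this covariance can be read off a conditioned random walk, and that it has the form which defines the Brownian snake.

1.2. *Boltzmann laws.* Let $\mathcal M_+$ be the set of bipartite planar maps $\mathbf m$ equipped with a vertex $\mathfrak r$ and an oriented edge that points away from $\mathfrak r$ for the graph distance $d_{\mathbf m}$. We include in $\mathcal M_+$ the map $\dagger$ with one vertex and no edge. The vertex set of $\mathbf m$ is denoted by $S(\mathbf m)$.

Fix nonnegative weights $\mathbf q=(q_k,k\ge1)$, with $q_k>0$ for some $k\geq 2$. The weight of a map is the product of $q_{\deg(f)/2}$ over its faces $f$, and $\dagger$ has weight 1. Let $Z$ be the total weight of $\mathcal M_+$. If $Z<\infty$, dividing the weights by $Z$ gives the Boltzmann law $P_{\mathbf q}$. Set

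$$f_{\mathbf q}(x)=\sum_{k\ge1}\binom{2k-1}{k}q_k\,x^{k-1}.$$

As in [14], we call $\mathbf q$ *regular critical* if $Z$ is strictly smaller than the radius of convergence of $f_{\mathbf q}$ and $Z^2f_{\mathbf q}'(Z)=1$. We assume this throughout, and put $\rho=2+Z^3f''_{\mathbf q}(Z)$.

1.3. *The Brownian snake.* Let $\mathrm e$ be a normalized Brownian excursion. Given $\mathrm e$, let $\mathrm r$ be a continuous centered Gaussian process on $[0,1]$ with

$$\operatorname{cov}(\mathrm r_s,\mathrm r_t)=\min_{[s,t]}\mathrm e,\qquad s\le t.$$

The pair $(\mathrm e,\mathrm r)$ is the head of the Brownian snake. It is invariant under rerooting [13, 16]: for each fixed $t$, the process $(\mathrm r_{s+t \bmod 1}-\mathrm r_t,\,0\le s\le1)$ has the law of $\mathrm r$. Since $-\mathrm r$ also has this law,

$$\tag{1}\mathrm r_t-\min \mathrm r\overset{(d)}{=}\max \mathrm r .$$

1.4. *Main result.* Let $M_n$ have law $P_{\mathbf q}$ conditioned on having $n$ faces, $n$ vertices or $n$ edges. In these three cases set, respectively,

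$$C_{\mathbf q}=\Big(\frac{4\rho}{9(Z-1)}\Big)^{1/4},\qquad C_{\mathbf q}=\Big(\frac{4\rho}{9}\Big)^{1/4},\qquad C_{\mathbf q}=\Big(\frac{4\rho}{9Z}\Big)^{1/4}.$$

Limits are always taken along the values of $n$ for which the conditioning event has positive probability.

THEOREM 1. *The following convergences hold in distribution as $n\to\infty$.*

(i) *The rescaled radius $n^{-1/4}\max_{v}d_{M_n}(\mathfrak r,v)$ converges to $C_{\mathbf q}(\max\mathrm r-\min\mathrm r)$.*

(ii) *If $\mathfrak r'$ is uniform in $S(M_n)\setminus\{\mathfrak r\}$ given $M_n$, then $n^{-1/4}d_{M_n}(\mathfrak r,\mathfrak r')$ converges to $C_{\mathbf q}\max\mathrm r$.*

(iii) *For the weak topology on probability measures on $\mathbb R_+$, the rescaled profile satisfies*

$$\frac1{\#S(M_n)}\sum_{v\in S(M_n)}\delta_{n^{-1/4}d_{M_n}(\mathfrak r,v)}\longrightarrow\int_0^1\delta_{C_{\mathbf q}(\mathrm r_t-\min\mathrm r)}\,dt .$$

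The case of faces is Theorem 2 of [14], and the case of vertices is Proposition 3 there. The case of edges is not treated in [14]. It is known from later work [1, 17], and costs nothing here.

1.5. *Two examples.* For uniform $2\kappa$-angulations with $n$ faces, the critical weight has $Z=\kappa/(\kappa-1)$ and $\rho=\kappa$, so $C_{\mathbf q}=(4\kappa(\kappa-1)/9)^{1/4}$. For $q_k=8^{-k}$ one has $Z=3/2$ and $\rho=27/4$ (see [14], Section 1.5, for these values). Conditioning on $n$ edges then gives $C_{\mathbf q}=2^{1/4}$, in agreement with [1].

1.6. *Comments and organization.* The proof in [14] goes through a general invariance principle for two-type spatial Galton–Watson (GW) trees, which we neither use nor reprove. That proof establishes the convergence and the Hölder regularity of a height process, and counts the ancestors of each vertex by type, degree and rank. It then follows the labels along the subtree spanned by finitely many vertices.

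The closest work to ours is that of Marzouk [17–19], which covers far more general face degrees. From it we take the coding by one-type labeled trees, based on a bijection of Janson and Stefánsson [11], and the idea that the Łukasiewicz path is the right process to work with. In [18], tightness of the labels is obtained from this path. Their limit is identified by a separate argument, which needs a spinal decomposition for several random vertices and the convergence of the subtrees that they span. That decomposition is also the key to identifying the limits in [19]. Other recent approaches to discrete snakes use line-breaking constructions [2] or couplings [7].

Here the two arguments are replaced by a single covariance estimate, Proposition 10. It holds for all pairs of vertices at once, so we never need the genealogy of a sample of vertices. Its error is smaller than the main term by a power of $n$, so it also gives tightness.

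Several other ingredients are borrowed.

- Marckert and Mokkadem [15] compared the height process with the Łukasiewicz path up to an error $n^{1/4+\varepsilon}$. Lemma 9 is an estimate of the same kind, and [2] studies such differences as globally centered snakes. Our proof of it is the usual many-to-one computation.
- Discarding very unlikely events before conditioning is a device of [14, 15].
- Section 4 is standard material (compare [5, 12, 17]), proved here for completeness.
- The use of conditional moment bounds for tightness follows [10, 14].

Section 2 describes the coding. Section 3 states an invariance principle for the labels and deduces Theorem 1 from it. Sections 4 and 5 prove this invariance principle.

## 2. From Boltzmann maps to labeled GW trees.

2.1. *Labeled trees.* Trees are finite, rooted and planar, and $k_u$ is the number of children of the vertex $u$. For $k\ge1$, with the convention $b_0=0$, let

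$$\mathcal B_k=\{(b_1,\dots,b_k)\in\mathbb Z^k:\ b_k=0,\ b_j-b_{j-1}\ge-1\text{ for }1\le j\le k\}.$$

The numbers $x_j=b_j-b_{j-1}+1$ form an arbitrary composition of $k$ into $k$ nonnegative parts. Hence $\#\mathcal B_k=\binom{2k-1}{k}$ and $|b_j|\le k$.

A *labeled tree* is a tree together with an element $b^u\in\mathcal B_{k_u}$ for each internal vertex $u$. The root has label $0$, and the $j$th child of $u$ has label $\ell(u)+b^u_j$, where $\ell(u)$ is the label of $u$. A last child has the label of its parent, so every label that occurs is the label of a leaf.

The next formula is also in [14], Section 3.2.

LEMMA 2. *If $b$ is uniform in $\mathcal B_k$, then $b_j$ is centered, with variance*

$$v(k,j)=\frac{2j(k-j)}{k+1}.$$

PROOF. We may assume $j<k$. Take $p$ uniform in the simplex and, given $p$, take $x$ multinomial with parameters $(k;p_1,\dots,p_k)$. By Dirichlet's integral, every composition has probability $k!(k-1)!/(2k-1)!$, so $x$ is uniform. Thus $b_j+j$ is a mixture of Binomial$(k,\beta)$ laws, where $\beta$ is Beta$(j,k-j)$. Its mean is $j$. Its variance is $kE[\beta(1-\beta)]+k^2\operatorname{Var}\beta$, and both terms equal $j(k-j)/(k+1)$. $\square$

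2.2. *The bijection.* A *mobile* is a tree whose vertices are white at even heights and black at odd heights. White vertices carry integer labels, and the root has label 0. If the parent of a black vertex has label $l$ and its children have labels $l_1,\dots,l_{k-1}$, we require $(l_1-l,\dots,l_{k-1}-l,0)\in\mathcal B_k$.

Bouttier, Di Francesco and Guitter ([4], Section 2) constructed a bijection from $\mathcal M_+$ to mobiles, with $\dagger$ sent to the one-vertex mobile. For $\mathbf m\neq\dagger$, faces of degree $2k$ correspond to black vertices with $k-1$ children. Vertices other than $\mathfrak r$ correspond to white vertices, and the distance to $\mathfrak r$ is the label minus the smallest label plus 1. We use the following one-type form of this bijection [11, 17].

PROPOSITION 3. *There is a bijection from $\mathcal M_+$ to labeled trees such that, for $\mathbf m\neq\dagger$:*

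- *faces of degree $2k$ correspond to vertices with $k$ children, so that the map and the tree have the same number of edges;*
- *vertices other than $\mathfrak r$ correspond to leaves, and the vertex corresponding to the leaf $u$ is at distance $\ell(u)-\min\ell+1$ from $\mathfrak r$.*

PROOF. In a mobile with more than one vertex, delete the first child of the root, and let $k-1$ be its number of children. This leaves $k$ pieces: those rooted at these children, in order, and finally the one containing the root. The labels of their roots form an element of $\mathcal B_k$. After shifting its labels, each piece is a mobile, and the operation is reversible.

Deleting the root of a labeled tree with more than one vertex gives the same decomposition, into an element of some $\mathcal B_k$ and $k$ labeled trees. By induction on the size, mobiles are therefore in bijection with labeled trees. Black vertices with $k-1$ children go to vertices with $k$ children, and white vertices go to leaves with the same label. $\square$

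2.3. *The law of the tree.* Define

$$\mu(0)=Z^{-1},\qquad \mu(k)=\binom{2k-1}{k}q_kZ^{k-1},\quad k\ge1 .$$

PROPOSITION 4. *The sequence $\mu$ is a probability law with mean $1$, variance $\sigma^2=\rho/Z$ and some finite exponential moment. Under $P_{\mathbf q}$, the tree $T$ of Proposition 3 is a GW tree with offspring law $\mu$. Given $T$, the vectors $b^u$ are independent and uniform.*

PROOF. A labeled tree has weight $\prod_{u:\,k_u\ge1}q_{k_u}$. Decomposing at the root gives $Z=1+Zf_{\mathbf q}(Z)$. The generating function of $\mu$ is $G(x)=Z^{-1}+xf_{\mathbf q}(Zx)$, which has radius of convergence larger than 1. We find

$$G(1)=1,\qquad G'(1)=f_{\mathbf q}(Z)+Zf'_{\mathbf q}(Z)=1,\qquad G''(1)=2Zf'_{\mathbf q}(Z)+Z^2f''_{\mathbf q}(Z)=\rho/Z .$$

The weight does not depend on the vectors $b^u$, which gives the last assertion. Finally, summing over these vectors and using $\sum_u(k_u-1)=-1$ shows that a tree has probability $\prod_u\mu(k_u)$. $\square$

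## 3. An invariance principle for labeled GW trees.

3.1. *Statement.* Let $P$ be the law of the labeled tree of Proposition 4. Fix $D\subset\mathbb Z_+$ with $\mu(D)>0$. Let $\#_DT$ be the number of vertices $u$ with $k_u\in D$, and set $P_n=P(\,\cdot\mid\#_DT=n)$, with expectation $E_n$.

Let $N$ be the number of vertices of $T$, and list them as $u_0,\dots,u_{N-1}$ in depth-first order. Write $k_i=k_{u_i}$. The *Łukasiewicz path* and the *label process* are

$$W_i=\sum_{m<i}(k_m-1),\qquad L_i=\ell(u_i),\qquad 0\le i\le N,$$

with the convention $L_N=0$. Note that $W_N=-1$. We interpolate both linearly and set, for $0\le t\le 1$,

$$w_n(t)=\frac{W_{Nt}}{\sigma\sqrt N},\qquad r_n(t)=\frac{L_{Nt}}{(2\sigma/3)^{1/2}N^{1/4}} .$$

The times $i/N$ are called *grid points*. Let $\nu_n$ be the uniform probability measure on $\{i/N:k_i=0\}$.

THEOREM 5. *Under $P_n$, the ratio $n/N$ converges in probability to $\mu(D)$, and $\nu_n$ converges in probability to Lebesgue measure on $[0,1]$. Moreover, $(w_n,r_n)$ converges in distribution to $(\mathrm e,\mathrm r)$ in $\mathcal C([0,1])^2$.*

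3.2. *Proof of Theorem* 1. By Proposition 3, conditioning the map on $n\ge3$ faces, vertices or edges amounts to conditioning the tree on, respectively,

$$\#_{\{1,2,\dots\}}T=n,\qquad \#_{\{0\}}T=n-1,\qquad \#_{\mathbb Z_+}T=n+1 .$$

The shifts by 1 do not affect the limits, and we ignore them in the notation. The three values of $\mu(D)$ are $1-1/Z$, $1/Z$ and $1$. In each case,

$$c_n:=\Big(\frac{4\sigma^2N}{9n}\Big)^{1/4}\longrightarrow\Big(\frac{4\rho}{9Z\mu(D)}\Big)^{1/4}=C_{\mathbf q}\quad\text{in probability.}$$

The vertex of the map that corresponds to the leaf $u_i$ is at rescaled distance $h_n(i/N)$ from $\mathfrak r$, where

$$h_n=c_n(r_n-\min r_n)+n^{-1/4}.$$

By Theorem 5, $(h_n,\nu_n)$ converges in distribution to $(C_{\mathbf q}(\mathrm r-\min\mathrm r),dt)$.

The largest label is carried by a leaf, so the rescaled radius is $\max h_n$. This proves (i).

The image of $\nu_n$ under $h_n$ is a continuous function of $(h_n,\nu_n)$, so it converges to the limit in (iii). It differs from the rescaled profile by at most $1/\#S(M_n)$ in total variation. This bound tends to 0 in probability, because $\nu_n$ has $\#S(M_n)-1$ atoms and a diffuse limit. This proves (iii).

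The same image measure is the conditional law of $n^{-1/4}d_{M_n}(\mathfrak r,\mathfrak r')$ given $M_n$. Taking expectations and using (1) gives (ii). $\square$

3.3. *Classical tools.* The proof of Theorem 5 uses the following textbook results. We write $\|y\|_\alpha=\sup_{s\ne t}|y(s)-y(t)|/|s-t|^\alpha$.

(a) *Cycle lemma* ([21], Chapter 6). A word $(k_0,\dots,k_{N-1})$ of nonnegative integers with $\sum(k_i-1)=-1$ has $N$ distinct rotations. Exactly one of them lists the numbers of children of a tree in depth-first order. It is obtained by cutting the word where the partial sums of $k_i-1$ first reach their minimum.

(b) *Local limit theorem* ([8], Section 49). If $Y$ is an integer-valued centered random walk whose steps have finite nonzero variance, then there is $c>0$ such that $P(Y_n=-1)\ge cn^{-1/2}$ whenever this probability is nonzero.

(c) *Random permutations.* Consider real numbers $x_0,\dots,x_{N-1}$ with sum $0$, arranged in uniform random order. Let $y$ be the process of their partial sums, interpolated linearly on $[0,1]$. Along any sequence of such arrays with $\sum x_i^2\to1$ and $\max|x_i|\to0$, $y$ converges in distribution to a Brownian bridge ([3], Section 24). Moreover, the expectation of a convex function of a sum of $m$ terms is at most what it would be for $m$ draws with replacement ([9], Theorem 4).

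(d) *Vervaat's theorem* [23]. Let $\Phi(y)$ be obtained by cutting a continuous path $y$ at its first global minimum and concatenating the two pieces in the opposite order, starting from 0. A Brownian bridge a.s. has a unique minimum, and its image under $\Phi$ has the law of $\mathrm e$. The map $\Phi$ is continuous at paths with a unique minimum, and $\|\Phi(y)\|_\alpha\le2\|y\|_\alpha$.

(e) *Rosenthal's inequality* ([20], Chapter 2). For $p\ge2$ and independent centered variables $X_i$,

$$E\Big|\sum X_i\Big|^p\le C_p\Big(\sum E|X_i|^p+\Big(\sum EX_i^2\Big)^{p/2}\Big).$$

(f) *Kolmogorov's criterion* ([22], Theorem I.2.1). Let $0<\gamma\le p-1$ and $0<\alpha<\gamma/p$. If $y$ is continuous and $E|y(s)-y(t)|^p\le K|s-t|^{1+\gamma}$ for all $s,t$, then $E\|y\|_\alpha^p\le C_{p,\gamma,\alpha}K$. If $y$ is linear between grid points, it suffices to check the hypothesis at grid points, at the cost of a factor $3^p$.

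We write $X_n=O_P(a_n)$ if the laws of $X_n/a_n$ under $P_n$ are tight, and $X_n=o_P(a_n)$ if this ratio tends to 0 in probability. The normalization $a_n$ may be random.

## 4. Convergence of the Łukasiewicz path.

4.1. *The cost of conditioning.* Let $\xi_0,\xi_1,\dots$ be i.i.d. with law $\mu$. Under $P$, we may realize $(k_0,\dots,k_{N-1})$ as this sequence, stopped when the partial sums of $\xi_i-1$ first hit $-1$.

LEMMA 6. *There is $c>0$ such that $P(\#_DT=n)\ge cn^{-3/2}$ whenever this probability is nonzero.*

PROOF. Let $Y_n$ be the sum of the terms $\xi_i-1$, up to and including the $n$th index with $\xi_i\in D$. Then $Y$ is a random walk. By Wald's identities, its steps are centered with variance $\sigma^2/\mu(D)$.

The probability $P(Y_n=-1)$ is the sum of $\prod\mu(k_i)$ over the words with $\sum(k_i-1)=-1$ that have exactly $n$ letters in $D$ and end with such a letter. By (a), the rotations of such a word comprise exactly $n$ words of this kind and exactly one tree. Hence $P(Y_n=-1)=nP(\#_DT=n)$, and (b) applies. $\square$

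In particular, events of probability $o(n^{-3/2})$ under $P$ have probability $o(1)$ under $P_n$.

4.2. *Counting degrees.*

LEMMA 7. *If $g:\mathbb Z_+\to\mathbb R$ has at most polynomial growth, then*

$$\max_{m\le N}\Big|\sum_{i<m}g(k_i)-m\langle\mu,g\rangle\Big|=o_P(N).$$

PROOF. Put $S_m=\sum_{i<m}(g(\xi_i)-\langle\mu,g\rangle)$, so that $ES_m^6\le Cm^3$ by (e). Suppose that $\#_DT=n$ and that the maximum exceeds $\varepsilon N$. Since $N\ge n$, we have $|S_m|>\varepsilon(m\vee n)$ for some $m\ge1$. Under $P$, this has probability at most

$$\sum_{m\ge1}\frac{Cm^3}{\varepsilon^6(m\vee n)^6}=O(n^{-2}),$$

and Lemma 6 concludes the proof. $\square$

The choices $g=\mathbf 1_D$ and $g=\mathbf 1_{\{0\}}$ prove the assertions of Theorem 5 on $n/N$ and $\nu_n$. The choice $g(k)=k^8$ gives

$$\tag{2}k^*:=\max_ik_i=O_P(N^{1/8}).$$

4.3. *The limit of the path.*

PROPOSITION 8. *Under $P_n$, $w_n$ converges in distribution to $\mathrm e$, and $\|w_n\|_{1/5}=O_P(1)$.*

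PROOF. Set $x_i=(k_i-1+1/N)/(\sigma\sqrt N)$. These numbers sum to 0. By Lemma 7 and (2),

$$\sum x_i^2=1+o_P(1),\qquad\max|x_i|=o_P(1),\qquad H_n:=N\sum x_i^4=O_P(1).$$

Arrange them in uniform random order, and let $y_n$ be the interpolated process of partial sums. Applying (c) given $T$, we see that $y_n$ converges in distribution to a Brownian bridge.

A sum of $m$ draws with replacement has fourth moment at most $3m^2N^{-1}\sum x_i^4$. So (c) also gives, for grid points $s,t$,

$$E_n\big[|y_n(s)-y_n(t)|^4\,\big|\,T\big]\le3H_n|s-t|^2 .$$

By (f), $\|y_n\|_{1/5}=O_P(1)$. Both conclusions remain true for $\tilde y_n(t)=y_n(t)-t/(\sigma\sqrt N)$, which is the rescaled walk with the shuffled steps $k_i-1$.

Under $P_n$, given the multiset $\{k_i\}$, the tree is uniform among the trees with these numbers of children. By (a), each such tree arises from exactly $N$ orderings of the multiset. Hence $w_n$ has the law of $\Phi(\tilde y_n)$, and (d) completes the proof. $\square$

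## 5. Convergence of the label process.

5.1. *Sums along ancestral lines.* Write $a\prec u$ if $a$ is a strict ancestor of $u$. In this case, let $j_a(u)$ be the rank of the child of $a$ that leads to $u$. Then

$$\tag{3}\ell(u)=\sum_{a\prec u}b^a_{j_a(u)} .$$

Define

$$V(u)=\sum_{a\prec u}v(k_a,j_a(u)),\qquad W(u)=\sum_{a\prec u}(k_a-j_a(u)).$$

By Lemma 2, $V(u)$ is the variance of $\ell(u)$ given $T$. Also $W(u_i)=W_i$, since both count the children of $u_0,\dots,u_{i-1}$ that come after $u_i$ in depth-first order.

The terms of $V$ and of $\frac23W$ have the same average over the children of any vertex:

$$\tag{4}\sum_{j=1}^kv(k,j)=\frac{k(k-1)}3=\frac23\sum_{j=1}^k(k-j).$$

This is the reason for the following lemma.

LEMMA 9. *We have $\max_{u\in T}|V(u)-\frac23W(u)|=O_P(N^{3/10})$.*

PROOF. Put $d(k,j)=v(k,j)-\frac23(k-j)$, so that $|d(k,j)|\le2k$. For a constant $A>0$, consider

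$$\varphi(\lambda)=\sum_{k\ge1}\mu(k)\sum_{j=1}^k\exp\big(\lambda d(k,j)-A\lambda^2(k-j)\big).$$

This function is smooth near 0, because $\mu$ has an exponential moment. We have $\varphi(0)=1$ since $\mu$ has mean 1, and $\varphi'(0)=0$ by (4). Moreover,

$$\varphi''(0)=\sum_{k\ge1}\mu(k)\sum_{j=1}^kd(k,j)^2-A\sigma^2.$$

Choose $A$ so that $\varphi''(0)=-4$. Then $\varphi(\lambda)\le1-\lambda^2$ for small $|\lambda|$.

Under the unconditioned law $P$, the branching property gives, generation by generation, for small $\lambda\ne0$,

$$E\Big[\sum_{u\in T}\exp\Big(\lambda\big(V(u)-\tfrac23W(u)\big)-A\lambda^2W(u)\Big)\Big]=\sum_{h\ge0}\varphi(\lambda)^h\le\lambda^{-2}.$$

Take $\lambda=\pm n^{-1/4}$ and apply Markov's inequality. For large $n$, outside an event of $P$-probability at most $2n^{1/2}\exp(-n^{1/20})$,

$$|V(u)-\tfrac23W(u)|\le An^{-1/4}W(u)+n^{3/10}\qquad\text{for all }u\in T.$$

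By Lemma 6, this inequality holds with $P_n$-probability tending to 1. Finally, $\max W=O_P(N^{1/2})$ by Proposition 8, and $n/N$ tends to $\mu(D)>0$. $\square$

5.2. *The covariance of the labels.*

PROPOSITION 10. *With the maximum taken over all grid points $s\le t$,*

$$\eta_n:=\max_{s\le t}\Big|E_n[r_n(s)r_n(t)\mid T]-\min_{[s,t]}w_n\Big|=O_P(N^{-1/5}).$$

PROOF. Let $i\le j<N$, and let $c$ be the most recent common ancestor of $u_i$ and $u_j$. Compare the sums (3) for these two vertices. The strict ancestors of $c$ contribute the same terms to both, and no other vertex except $c$ can contribute to both. By independence,

$$\big|E_n[L_iL_j\mid T]-V(c)\big|\le(k^*)^2 .$$

Each of $u_i,\dots,u_j$ is $c$ or a descendant of $c$, and at least one of them is $c$ or a child of $c$. Therefore

$$W(c)\le\min_{i\le m\le j}W_m\le W(c)+k^* .$$

Lemma 9 and (2) now give, uniformly in $i\le j<N$,

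$$E_n[L_iL_j\mid T]=\tfrac23\min_{i\le m\le j}W_m+O_P(N^{3/10}).$$

This also holds for $j=N$, where the covariance is $0$ and the minimum is $-1$. It remains to divide by $(2\sigma/3)\sqrt N$. $\square$

5.3. *Tightness.* Set $\varepsilon_n=k^*(2\sigma/3)^{-1/2}N^{-1/4}$. By (3), for grid points $s_l$ and real numbers $\theta_l$, we can write

$$\tag{5}\sum_l\theta_lr_n(s_l)=\sum_{a\in T}X_a,\qquad|X_a|\le\varepsilon_n\sum_l|\theta_l|,$$

where $X_a$ collects the terms involving $b^a$. Given $T$, the variables $X_a$ are independent and centered.

The quantity

$$K_n=\|w_n\|_{1/5}+N^{1/8}\varepsilon_n+N^{1/5}\eta_n$$

depends only on $T$. It is $O_P(1)$ by (2) and Propositions 8 and 10.

Fix $K$, and work given $T$ on the event $\{K_n\le K\}$. For grid points $s<t$ we have $1/N\le t-s$. Hence the variance of $r_n(t)-r_n(s)$ is at most

$$w_n(s)+w_n(t)-2\min_{[s,t]}w_n+4\eta_n\le6K(t-s)^{1/5},$$

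and its summands in (5) are bounded by $2KN^{-1/8}\le2K(t-s)^{1/10}$. By (e) with $p=12$,

$$E_n\big[|r_n(t)-r_n(s)|^{12}\,\big|\,T\big]\le C_K(t-s)^{6/5}.$$

By (f), $E_n[\|r_n\|_{1/100}^{12};\,K_n\le K]$ is bounded in $n$ for each $K$. Thus $\|r_n\|_{1/100}=O_P(1)$. Since $r_n(0)=0$, the laws of $r_n$ are tight in $\mathcal C([0,1])$.

5.4. *Finite-dimensional convergence.* Fix $t_1,\dots,t_p\in[0,1]$ and $\theta_1,\dots,\theta_p\in\mathbb R$. Let $X$ be the sum (5) with $s_l=\lfloor Nt_l\rfloor/N$, and let $Q_n$ be its variance given $T$. By Propositions 8 and 10,

$$Q_n=Q(w_n)+o_P(1),\qquad\text{where}\quad Q(w)=\sum_{l,m}\theta_l\theta_m\min_{[t_l\wedge t_m,\,t_l\vee t_m]}w .$$

Put $\delta_n=\varepsilon_n\sum|\theta_l|$, which is $o_P(1)$. If $X_a$ has conditional variance $\tau_a^2$, Taylor's formula gives

$$\big|E_n[\exp(\mathrm iX_a)\mid T]-\exp(-\tau_a^2/2)\big|\le(\delta_n+\delta_n^2)\tau_a^2 .$$

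We multiply over $a$, all factors having modulus at most 1, and obtain

$$\big|E_n[\exp(\mathrm iX)\mid T]-\exp(-Q_n/2)\big|\le(\delta_n+\delta_n^2)Q_n=o_P(1).$$

Consequently, for every bounded continuous function $F$ on $\mathcal C([0,1])$,

$$E_n[F(w_n)\exp(\mathrm iX)]\longrightarrow E[F(\mathrm e)\exp(-Q(\mathrm e)/2)]=E\Big[F(\mathrm e)\exp\Big(\mathrm i\sum_l\theta_l\mathrm r_{t_l}\Big)\Big].$$

The Hölder bound of Section 5.3 allows us to replace each $s_l$ by $t_l$ in $X$. So every subsequential limit of the tight sequence $(w_n,r_n)$ has the law of $(\mathrm e,\mathrm r)$. This completes the proof of Theorem 5, and hence that of Theorem 1. $\square$

## REFERENCES

[1] ABRAHAM, C. (2016). Rescaled bipartite planar maps converge to the Brownian map. *Ann. Inst. H. Poincaré Probab. Statist.* **52** 575–595.

[2] ADDARIO-BERRY, L., DONDERWINKEL, S., GOLDSCHMIDT, C. and MITCHELL, R. (2025). Discrete snakes with globally centered displacements. arXiv:2505.21823.

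[3] BILLINGSLEY, P. (1968). *Convergence of Probability Measures.* Wiley, New York.

[4] BOUTTIER, J., DI FRANCESCO, P. and GUITTER, E. (2004). Planar maps as labeled mobiles. *Electron. J. Combin.* **11** R69.

[5] BROUTIN, N. and MARCKERT, J.-F. (2014). Asymptotics of trees with a prescribed degree sequence and applications. *Random Structures Algorithms* **44** 290–316.

[6] CHASSAING, P. and SCHAEFFER, G. (2004). Random planar lattices and integrated superBrownian excursion. *Probab. Theory Related Fields* **128** 161–212.

[7] DUQUESNE, T. and REBEI, F. (2026). Scaling limits of critical branching random walks and their snakes. arXiv:2609.26600.

[8] GNEDENKO, B. V. and KOLMOGOROV, A. N. (1954). *Limit Distributions for Sums of Independent Random Variables.* Addison-Wesley, Cambridge, MA.

[9] HOEFFDING, W. (1963). Probability inequalities for sums of bounded random variables. *J. Amer. Statist. Assoc.* **58** 13–30.

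[10] JANSON, S. and MARCKERT, J.-F. (2005). Convergence of discrete snakes. *J. Theoret. Probab.* **18** 615–645.

[11] JANSON, S. and STEFÁNSSON, S. Ö. (2015). Scaling limits of random planar maps with a unique large face. *Ann. Probab.* **43** 1045–1081.

[12] KORTCHEMSKI, I. (2012). Invariance principles for Galton–Watson trees conditioned on the number of leaves. *Stochastic Process. Appl.* **122** 3126–3172.

[13] LE GALL, J.-F. and WEILL, M. (2006). Conditioned Brownian trees. *Ann. Inst. H. Poincaré Probab. Statist.* **42** 455–489.

[14] MARCKERT, J.-F. and MIERMONT, G. (2007). Invariance principles for random bipartite planar maps. *Ann. Probab.* **35** 1642–1705.

[15] MARCKERT, J.-F. and MOKKADEM, A. (2003). The depth first processes of Galton–Watson trees converge to the same Brownian excursion. *Ann. Probab.* **31** 1655–1678.

[16] MARCKERT, J.-F. and MOKKADEM, A. (2006). Limit of normalized quadrangulations: The Brownian map. *Ann. Probab.* **34** 2144–2202.

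[17] MARZOUK, C. (2018). Scaling limits of random bipartite planar maps with a prescribed degree sequence. *Random Structures Algorithms* **53** 448–503.

[18] MARZOUK, C. (2022). On scaling limits of random trees and maps with a prescribed degree sequence. *Ann. H. Lebesgue* **5** 317–386.

[19] MARZOUK, C. (2022). Scaling limits of random looptrees and bipartite plane maps with prescribed large faces. arXiv:2202.08666.

[20] PETROV, V. V. (1995). *Limit Theorems of Probability Theory.* Oxford Univ. Press, New York.

[21] PITMAN, J. (2006). *Combinatorial Stochastic Processes. Lecture Notes in Math.* **1875**. Springer, Berlin.

[22] REVUZ, D. and YOR, M. (1999). *Continuous Martingales and Brownian Motion*, 3rd ed. Springer, Berlin.

[23] VERVAAT, W. (1979). A relation between Brownian bridge and Brownian excursion. *Ann. Probab.* **7** 143–149.
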